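# Strategy-Proof Rules Vote on Hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three or more agents report ideal points or beliefs, and a rule picks one outcome. I show that if agents rank outcomes by Euclidean distance, or by another smooth Bregman divergence, every anonymous strategy-proof rule holds quota votes on hyperplanes. No continuity, unanimity or invariance is assumed, and reports may be confined to any open convex set. With Euclidean preferences on $\mathbb R^d$, the range must be a rectangular grid, and the rule must be a coordinatewise phantom median of the agents' favorite grid points. With the logarithmic scoring rule, the unanimous rules are phantom medians in coordinates that factor a belief into one-parameter terms.

## 1 Introduction

A group choosing a point on a line can secure honest reports by taking the median, perhaps after adding some fixed "phantom" reports (Moulin 1980). In $\mathbb R^d$ it can do the same along each of $d$ perpendicular axes. Is there anything else that an anonymous rule can do?

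The difficulty is that Euclidean preferences single out no axes, so the axes must be extracted from the rule. Kim and Roush (1984) did this for continuous rules in the plane. In higher dimensions, the best result I know is that of Jia (2026). It covers unanimous rules that commute with translations and give each agent bounded influence, and Jia asks what happens without the last two conditions.

Both results also exclude discontinuous rules. This matters, because continuity fails whenever the set of outcomes is not convex, as when a facility must go to one of finitely many sites.

This paper removes all of these restrictions for three or more agents. Theorem 3.1 shows that every anonymous strategy-proof rule is a weighted collection of yes-or-no votes, one for each hyperplane in some family. The theorem allows any open convex set of reports and any smooth Bregman divergence, so it also applies to experts who pool probability forecasts.

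We then solve for the rules in the two leading cases. Theorem 4.2 treats Euclidean preferences. The rule must be a coordinatewise phantom median, and its range must be a rectangular grid. To my knowledge, the discontinuous case is new even in the plane. Theorem 4.4 treats the logarithmic score, or equivalently Cobb–Douglas preferences over a public budget, where the hyperplanes need not be parallel.

One consequence is that a unanimous pool can treat both experts and states symmetrically only in exceptional cases. The number of states must be two or four under the quadratic score, and two under the logarithmic score.

### 1.1 Related Work

On the line, Massó and Moreno de Barreda (2011) characterize the discontinuous rules. In the plane, Peters, van der Stel and Storcken (1993) show that continuity is equivalent to convexity of the range. Border and Jordan (1983) and Barberà, Massó and Serizawa (1998) treat all dimensions, but on richer preference domains in which the axes are given. Nehring and Puppe (2007) obtain voting by issues when the issues are part of the model. Here the issues are a conclusion.

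The closest paper is Jia (2026), which also extends the continuity theorem to every dimension. That proof moves two reports together and compares their influence with that of a common report. Lemma 3.3 uses the same idea. Lemma 3.4 under bounded influence is Jia's rigidity theorem, and nested option sets and the splitting of unbounded directions also appear in Jia's proof. The main work here is to pass from such translation-equivariant rules to arbitrary ones.

Option sets go back to Barberà and Peleg (1990). Cross-derivative restrictions on incentive-compatible rules appear in Jehiel, Meyer-ter-Vehn, Moldovanu and Zame (2006). Formula (V) below is of Crofton type.

Freeman, Pennock, Peters and Vaughan (2021), Varloot and Laraki (2022), and Brandt, Greger, Segal-Halevi and Suksompong (2024) study truthful aggregation of budgets or beliefs, chiefly under other preferences. The LoopGT report (2026) finds a contrast between three and four projects for proportional two-voter rules with Euclidean preferences.

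### 1.2 Why Not a Parallelogram?

Three agents choose among the sites $(0,0)$, $(2,0)$, $(1,2)$ and $(3,2)$. Each site answers two questions: whether to add $e=(2,0)$, and whether to add $e'=(1,2)$. Suppose we find each agent's favorite site and settle each question by majority.

Put the agents at $(3/2,0)$, $(1,2)$ and $(3,2)$. The first agent's favorite is $(2,0)$, so both questions pass and the outcome is $(3,2)$. If she reports $(0,0)$, the outcome is $(1,2)$, and her squared distance falls from $25/4$ to $17/4$.

The culprit is the cross term $\langle e,e'\rangle$, which makes her vote on one question depend on the result of the other. For a rectangle that term vanishes. We will see that no other anonymous rule rescues the parallelogram.

## 2 Setup

There are $n\ge3$ agents, with types in a nonempty open convex set $\Omega\subseteq\mathbb R^d$. Type $y$ values outcome $z\in\mathbb R^d$ at
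$$u(y,z)=\langle y,z\rangle-\Psi(z),$$
where $\Psi$ is $C^2$ with positive definite Hessian and $\Omega\subseteq\nabla\Psi(\mathbb R^d)$. There are two leading cases.

- **Euclidean preferences.** Here $\Psi(z)=|z|^2/2$. On a probability simplex this is the quadratic (Brier) score.
- **The logarithmic score.** Here $\Omega$ is the set of full-support beliefs on $m=d+1$ states and $\Psi(z)=\log(1+\sum_k e^{z_k})$. Thus $z$ lists the log odds of a forecast $p=\nabla\Psi(z)$, and $u=\mathbb E_y\log p$.

A **rule** is a map $f:\Omega^n\to\mathbb R^d$. It is **strategy-proof** if $u(x_i,f(x))\ge u(x_i,f(x_i',x_{-i}))$ always holds. It is **anonymous** if it is symmetric, and **unanimous** if $\nabla\Psi(f(y,\dots,y))=y$ for every $y$.

Let $R$ be the closure of the range, and let $\varphi(y)=\max_{z\in R}u(y,z)$. The maximizers are $y$'s **favorites**. A type is **regular** if it has just one favorite. Equivalently, the convex function $\varphi$ is differentiable there, so almost every type is regular. A profile is regular if all its types are.

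**Definition 2.1.** An **issue** is a triple $I=(\nu,c,q)$, where $\nu$ is a unit vector, the hyperplane $h_I=\{y:\langle\nu,y\rangle=c\}$ meets $\Omega$, and $q\in\{1,\dots,n\}$ is a quota. Let $b_I(y)=\langle\nu,y\rangle-c$, and call $y$ *above* $h_I$ if $b_I(y)>0$. Set $\chi_I(x)=1$ if at least $q$ agents are above $h_I$, and $\chi_I(x)=0$ otherwise.

The **mirror** of $I$ is $\bar I=(-\nu,-c,n+1-q)$. If no agent lies on $h_I$, then $\chi_{\bar I}=1-\chi_I$. A measure on issues is **locally finite** if the issues whose hyperplanes meet any given compact subset of $\Omega$ have finite mass.

### 2.1 Why Three Agents?

Let $C$ be a self-dual closed convex cone. By Moreau's decomposition,
$$y+\operatorname{proj}_C(x-y)=x+\operatorname{proj}_C(y-x).$$
This two-agent Euclidean rule is anonymous and unanimous. It is strategy-proof because each agent gets her best point in a set that she cannot affect. For the circular cone in $\mathbb R^3$ it is not coordinatewise. So the results need $n\ge3$.

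## 3 Strategy-Proof Rules

**Theorem 3.1.** *If $f$ is anonymous and strategy-proof, there is a locally finite measure $\mu$ on issues such that, for all regular profiles $x,x'$ and all $y\in\mathbb R^d$,*
$$u(y,f(x))-u(y,f(x'))=\int b_I(y)\,\big(\chi_I(x)-\chi_I(x')\big)\,d\mu(I).\tag{V}$$
*Conversely, a rule satisfying (V) is anonymous and strategy-proof on regular profiles.*

Passing issue $I$ is worth $b_I(y)$ to type $y$, whatever happens on the other issues. A lie can therefore only change votes against the liar, which proves the converse. Necessity follows from four lemmas, proved in Appendix A.1. The first makes calculus available.

**Lemma 3.2.** *Let $f$ be strategy-proof.*

*(a) It is locally bounded and continuous almost everywhere.*

*(b) For any full-measure set $X$ of profiles, every point $(x,f(x))$ is a limit of points $(x',f(x'))$ with $x'\in X$.*

*(c) Every limit point of $f(x)$ as $x\to(y,\dots,y)$, including $f(y,\dots,y)$, is a favorite of $y$.*

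Write $D_if$ for the distributional derivative in $x_i$. Let $\sigma$ be the measure $\operatorname{tr}D^2\varphi$, and write $D^2\varphi=M\sigma$. The next lemma says that an agent's influence depends only on her own position and on the *directions* in which she sees the others.

**Lemma 3.3.** *If $f$ is anonymous and strategy-proof, there is a bounded Borel function $P$, with symmetric positive semidefinite values, such that*
$$D_if=P\big(x_i;(x_j-x_i)_{j\ne i}\big)\,\sigma(dx_i)\,dx_{-i}.$$
*For $\sigma$-almost every $y$, the function $P(y;\cdot)$ is symmetric in its $n-1$ arguments and is unchanged when any one of them is positively rescaled. Moreover, $\sum_iP(y;(v_j-v_i)_{j\neq i})=M(y)$ for almost every $v$.*

We can therefore learn the whole rule by magnifying it near profiles at which everyone agrees. Call a rule **equivariant** if translating every report translates the outcome equally.

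**Lemma 3.4.** *With Euclidean preferences on $\mathbb R^d$, a Lipschitz, equivariant, anonymous, strategy-proof rule takes a fixed order statistic in each coordinate of some orthonormal basis.*

**Lemma 3.5.** *Let $f$ be anonymous and strategy-proof. For $\sigma$-almost every $y$, there are at most $d$ pairwise nonparallel unit vectors $\nu_\alpha$, weights $\lambda_\alpha>0$ and quotas $q_\alpha$ such that, for almost every $w$,*
$$P(y;w)=\sum_\alpha\lambda_\alpha\,\nu_\alpha\nu_\alpha^\top\,\mathbf 1\{\text{exactly }q_\alpha-1\text{ of the }\langle\nu_\alpha,w_j\rangle\text{ are positive}\}.$$

So, near a typical point, the rule holds finitely many votes. The last step shows that a vote held at one point of a hyperplane is held at all of its points.

## 4 Solving for the Rules

Fix the measure $\mu$ constructed in the proof of Theorem 3.1. Let $\mathcal H$ be the set of hyperplanes of issues in its support. An agent is **marginal** on $I$ if she alone lies on $h_I$ and exactly $q-1$ others lie above it.

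**Lemma 4.1.** *Suppose that preferences are Euclidean or that $f$ is unanimous.*

*(a) If two agents are marginal at $x$ on $I,I'\in\operatorname{supp}\mu$ respectively, then $\langle\nu,D^2\Psi(f(x))\nu'\rangle=0$.*

*(b) If $f$ is unanimous, then $\nabla\Psi(f(x))\in h_I$ whenever an agent is marginal on $I\in\operatorname{supp}\mu$. Moreover, exactly $d$ members of $\mathcal H$ pass through each $y\in\Omega$. They vary continuously with $y$, and their normals are orthogonal with respect to $D^2\Psi(f(y,\dots,y))$.*

### 4.1 Euclidean Preferences

**Theorem 4.2.** *Let preferences be Euclidean.*

*(i) Let $\Omega=\mathbb R^d$, and let $f$ be anonymous and strategy-proof. In some orthonormal basis, $R=R_1\times\dots\times R_d$. There are phantoms $a_k^j\in R_j\cup\{\pm\infty\}$ such that, at every profile,*
$$f^j(x)=\operatorname{med}\big(z_1^j,\dots,z_n^j,a_1^j,\dots,a_{n-1}^j\big),\qquad j=1,\dots,d,$$
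*for some choice of favorites $z_i$ of the types $x_i$. Conversely, every nonempty closed product $R$ and every choice of phantoms give an anonymous strategy-proof rule with range $R$, if ties between favorites are broken downward in each coordinate.*

*(ii) On any open convex $\Omega$, a rule is anonymous, unanimous and strategy-proof if and only if it has this form with $z_i=x_i$ and phantoms in $[-\infty,\infty]$.*

Thus a set of sites is the range of an anonymous strategy-proof rule on $\mathbb R^d$ exactly when it is a closed rectangular grid. Part (i) determines the rule at all regular profiles. I do not classify the ways of breaking ties on the remaining null set.

### 4.2 The Logarithmic Score

We now identify an outcome with its forecast, and we multiply vectors in $\mathbb R^m$ state by state.

**Definition 4.3.** A **multiplicative system** consists of a full-support belief $p^0$ and nonzero vectors $b_1,\dots,b_d\in\mathbb R^m$ such that $\mathbb E_{p^0}\prod_{j\in S}b_j=0$ for every nonempty $S$.

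Such a system writes each full-support belief uniquely as a Riesz product
$$p(t)=p^0\prod_{j=1}^d(1+t^jb_j)$$
with positive factors (Appendix A.4). We call $t^1,\dots,t^d$ its coordinates.

**Theorem 4.4.** *Under the logarithmic score, a rule is anonymous, unanimous and strategy-proof if and only if there are a multiplicative system and phantoms $a_k^j\in[-\infty,\infty]$ such that*
$$t^j(f(x))=\operatorname{med}\big(t^j(x_1),\dots,t^j(x_n),a_1^j,\dots,a_{n-1}^j\big)\quad\text{for every }j.$$

For a first example, arrange the states as the leaves of a binary tree, and take the median of the reported conditional probabilities at each node.

For a second, fix $\alpha_1<\dots<\alpha_m$. Describe $y$ by the roots $\lambda_1<\dots<\lambda_d$ of $\sum_ky_k/(\alpha_k-\lambda)=0$, and take the median of each root. This has the required form because
$$y_k=\frac{\prod_j(\alpha_k-\lambda_j)}{\prod_{l\ne k}(\alpha_k-\alpha_l)}.$$
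The roots are the classical elliptic coordinates of $\sqrt y$ on the sphere (see Kalnins and Miller 1986).

### 4.3 Neutral Pools

A rule for pooling full-support beliefs is **neutral** if it commutes with relabeling the $m\ge2$ states.

**Corollary 4.5.** *An anonymous, unanimous, neutral, strategy-proof pool exists under the quadratic score if and only if $m\in\{2,4\}$. One exists under the logarithmic score if and only if $m=2$.*

## A Omitted Proofs

The argument is an induction on $n$. Lemmas 3.2 and 3.3 are proved directly, as is Lemma 3.4 for $n=3$. Lemma 3.4 for $n$ agents yields all the other results for $n$ agents. Theorem 4.2(i) for $n$ agents then yields Lemma 3.4 for $n+1$.

### A.1 Theorem 3.1 Proof

**Proof of Lemma 3.2.** The convex conjugate of $\Psi$ is finite on $\Omega$, and hence locally bounded there. So $u(y,z)\le C-\delta|z|$ for some $\delta>0$, locally uniformly in $y$.

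Pass between two profiles one agent at a time. At each step, the agent's new type weakly prefers the new outcome to the old one. This gives local boundedness. Passing from any profile to $(y,\dots,y)$ shows that $f(y,\dots,y)$ is a favorite of $y$. Passing from $(y,\dots,y)$ to a nearby $x$ gives $u(y,f(x))\ge\varphi(y)-C\sum_i|x_i-y|$. This proves (c).

Now let $z=f(x)$, take a small $t>0$, and suppose that
$$\big|x_i'-(1-t)x_i-t\nabla\Psi(z)\big|\le r\le t\quad\text{for all }i.$$
Let $z_i$ be the outcome after the first $i$ agents switch to $x'$, with $z_0=z$. Type $x_i$ weakly prefers $z_{i-1}$ to $z_i$. Type $\nabla\Psi(z_{i-1})$ prefers it by at least $\kappa|z_i-z_{i-1}|^2$, for a locally uniform $\kappa>0$. Type $x_i'$ weakly prefers $z_i$. Since $u$ is affine in the type,
$$t\kappa|z_i-z_{i-1}|\le\big|x_i'-(1-t)x_i-t\nabla\Psi(z_{i-1})\big|\le r+Ct|z_{i-1}-z|.$$
Hence $|f(x')-z|\le Cr/t$.

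So, for small $\varepsilon$ and all small $t$, within distance $O(t)$ of $x$ there is a ball of radius proportional to $\varepsilon t$ on which $|f-f(x)|\le\varepsilon$. This proves (b). It also shows that the closed set on which $f$ has oscillation at least $3\varepsilon$ has no density point, which completes (a). ∎

**Proof of Lemma 3.3.** The function $x_i\mapsto u(x_i,f(x))$ is a maximum of affine functions, and $f(x)$ is a subgradient. Thus $D_if$ is a symmetric positive semidefinite matrix of measures, and
$$\nabla_i[\Psi(f)]=(D_if)\,x_i.\tag{A.1}$$

For $i\ne j$, the tensor $T_{abk}=\partial_{i,a}\partial_{j,b}f^k$ is symmetric in $(a,k)$ and in $(b,k)$, hence in all three indices. Differentiating (A.1) gives $D_iD_j[\Psi(f)]=T(\cdot,\cdot,x_i)=T(\cdot,\cdot,x_j)$. Therefore
$$D_iD_jf^k\text{ and }D_iD_j[\Psi(f)]\text{ are symmetric matrices annihilating }x_i-x_j.\tag{A.2}$$

Let $\mathcal P(y,w)$ be $D_1f$ in the coordinates $y=x_1$ and $w_j=x_j-x_1$. By (A.2), $w_j\cdot\nabla_{w_j}\mathcal P=0$. The domain is star-shaped in each $w_j$. So $\mathcal P$ is invariant under shrinking any $w_j$, and it extends to a dilation-invariant measure on $\Omega\times(\mathbb R^d)^{n-1}$. The symmetry of $T$ and of $D_1D_1f$ shows that
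$$D_y\mathcal P\text{ and }D_{w_j}\mathcal P\text{ are symmetric in all three indices.}\tag{A.3}$$

By anonymity and dilation invariance,
$$D_y\big[f(y+tv_1,\dots,y+tv_n)\big]=\sum_i\mathcal P\big(y+tv_i,(v_j-v_i)_{j\ne i}\big).$$
Let $t\to0$. By Lemma 3.2(c), the left side tends to $D^2\varphi(y)$ in distributions. So $\sum_i\mathcal P(y,(v_j-v_i)_{j\ne i})=D^2\varphi\otimes dv$.

Every summand is positive semidefinite, so $\mathcal P$ has a bounded density $P$ with respect to $\sigma\otimes dw$. Using countably many test functions, the identities in $w$ hold for $\sigma$-almost every $y$. ∎

**Proof of Lemma 3.4.** An agent's *option set* is the set of outcomes she can obtain given the other reports. It is closed, and she receives its nearest point. Continuity of the rule makes nearest points unique, so option sets are convex by the Bunt–Motzkin theorem. Also, replacing any report by the outcome leaves the outcome unchanged.

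*Two agents.* Let $g$ be a continuous, equivariant, strategy-proof two-agent rule. Its range is the whole space, so $g(y,y)=y$. Let $C$ and $K$ be the agents' option sets when the other agent reports $0$. Then
$$z\in K\iff g(0,z)=z\iff g(-z,0)=0\iff\langle z,C\rangle\ge0.$$
The same holds with the roles reversed. So $C$ and $K$ are dual cones, and
$$g(x,y)=y+\operatorname{proj}_C(x-y)=x+\operatorname{proj}_K(y-x).\tag{A.4}$$

*Three agents, Step 1: splitting the space.* The rule $(x,y)\mapsto f(x,y,y)$ is strategy-proof, as one sees by changing one report at a time. Let $C$ and $K$ be its cones. If $f(c,0,0)=c$, then $f(c,c,0)=c$, so $C\subseteq K$.

By equivariance, $P$ does not depend on $y$. Differentiate $f(x,x+tw',z)$ in $x$, put $w=z-x$, and let $t\to0$. This gives
$$P(w,w')+P(w,-w')=D\operatorname{proj}_K(-w).\tag{A.5}$$
Summing over $\pm w$ gives an expression that is symmetric in $(w,w')$ and independent of $w'$, hence constant. So $\operatorname{proj}_K(w)-\operatorname{proj}_K(-w)$ is linear.

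Since $\operatorname{proj}_K(w)=w+\operatorname{proj}_C(-w)$, the map $L(w)=\operatorname{proj}_C(w)-\operatorname{proj}_C(-w)$ is linear too. It is the identity on $C$, and so on $V=\operatorname{span}C$. For $k\in K\cap V$, we get $k=L(k)=\operatorname{proj}_C(k)$. Thus $C$ is self-dual in $V$, and $K=C\oplus U$ with $U=V^\perp$.

Superscripts denote components in $V$ and $U$. Consider the convex open set of profiles on which $x_1^V-x_2^V$ and $x_1^V-x_3^V$ lie in the relative interior of $C$. There, (A.5) bounds $D_2f$ and $D_3f$ by the projection onto $U$, while $D_1f=\mathrm{Id}-D_2f-D_3f$. Hence $f(x)=x_1^V+g(x^U)$ on the closure of this set, where $g$ is the restriction of $f$ to $U^3$ and takes values in $U$.

Put $S(y,z)=(y^V+C)\cap(z^V+C)$. Every option $a$ against $(y,z)$ satisfies $f(a,a,y)=f(a,a,z)=a$, so $a^V\in S(y,z)$. The options are exactly the points with $f(a,y,z)=a$. So the option set is the product of $S(y,z)$ and the option set of $g$. Consequently, $f$ is the direct sum of $g$ and the rule $\operatorname{proj}_{S(y,z)}(x)$ on $V$.

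*Step 2: the rule on $V$.* Let $x,y\in V$ and $v=\operatorname{proj}_{x+C}(y)$. For each $c\in C$, anonymity gives
$$\operatorname{proj}_{S(x,y)}(x-c)=\operatorname{proj}_{S(x,x-c)}(y)=v.$$
Scaling $c$ shows that $S(x,y)\subseteq v+C$. So $v$ is the least upper bound of $x$ and $y$ in the order defined by $C$.

A closed cone that makes a finite-dimensional space a lattice is generated by a basis (Yudin's theorem). Self-duality makes this basis orthogonal. The rule on $V$ is then the coordinatewise maximum.

*Step 3: the rule on $U$.* Here $g(x,y,y)=y$. Write $A(y,z)$ for the option sets and $A(b)=A(0,b)$. The set $A(b)$ contains $0$ and $b$. Each $v\in A(b)$ satisfies $|v|\le|b|$ and $|v-b|\le|b|$, since either of the two other agents could obtain $b$ or $0$ by copying the other. We need three facts.

1. *If $v\in A(y,z)$, then $A(v,z)\subseteq A(y,z)$.* Take $s\in A(v,z)$ and let $s'=g(s,y,z)$. Since $s'=\operatorname{proj}_{A(y,z)}s$, we have $\langle s-s',v-s'\rangle\le0$. Since $s=\operatorname{proj}_{A(s,z)}v$ and $s'\in A(s,z)$, we have $\langle v-s,s'-s\rangle\le0$. Adding gives $s=s'$.

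2. *If $r\perp s$ and $g(0,r,s)=0$, then $A(r)\perp s$ and $A(s)\perp r$.* We have $\langle s,A(r)\rangle\le0$. The set $A(-r)=A(r)-r$ contains $0$ and obeys the same inequality, so $g(0,-r,s)=0$. By symmetry, $g(0,\pm r,\pm s)=0$ for all signs, which gives the claim.

3. *If $A(b)\not\subseteq\mathbb Rb$, some $v\in A(b)\setminus\mathbb Rb$ has $v\perp b-v$.* Choose $w$ so that $\langle w,\cdot\rangle$ has a unique maximizer on $A(b')$ for $b'=b$ and for a countable dense set of $b'$. Almost every $w$ will do, so we may also arrange that the maximizer $v$ on $A(b)$ lies off $\mathbb Rb$. The limit $\lim_{\ell\to\infty}g(\ell w,y,z)$ is the maximizer on $A(y,z)$ of least norm. It defines a Lipschitz strategy-proof two-agent rule. This rule is equivariant on a dense set, hence everywhere. By (A.4), $v$ is the projection of $b$ onto a convex cone, so $v\perp b-v$.

In the situation of the third fact, $g(v,0,b)=v$, so $g(0,-v,b-v)=0$. By the first two facts, $A(v)$ and $A(b-v)$ span proper subspaces of $\operatorname{span}A(b)$. By induction on dimension, $U$ is spanned by nonzero vectors $b$ with $A(b)=[0,b]$.

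If $b$ and $b'$ are nonparallel vectors of this kind, then $g(0,b,\pm b')\in\mathbb Rb\cap\mathbb Rb'=\{0\}$. Hence $b\perp b'$, and we obtain an orthogonal basis of such vectors.

For $b$ in this basis or its negative, $\langle b,y\rangle\le0$ implies $g(0,b,y)=0$, and so $\langle b,A(y)\rangle\le0$. Thus each coordinate of the outcome lies between those of any two reports. So $g$ is the coordinatewise median.

*From $n$ to $n+1$ agents.* Fix the last report at $0$. By Theorem 4.2(i) and continuity, the resulting $n$-agent rule acts coordinate by coordinate in some orthonormal basis. By equivariance, so does $f$.

Almost everywhere, $\sum_i\partial_{i,j}f^j=1$, and (A.1) gives $(x_i^j-f^j)\partial_{i,j}f^j=0$. So $f^j$ always equals one of the $x_i^j$. Continuity and anonymity make it a fixed order statistic. ∎

**Proof of Lemma 3.5.** We use Theorem 1.1 of Bianchini, De Lellis and Robyr (2011):

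> Let $H\in C^2(\mathbb R^d)$ have Hessian between two positive multiples of the identity. If $v$ is a viscosity solution of $\partial_\tau v+H(D_yv)=0$, then $D_yv(\tau,\cdot)\in SBV_{\rm loc}$ for all but countably many $\tau$.

Here $SBV_{\rm loc}$ means that the derivative consists of an absolutely continuous part and a jump part only.

Near a given type, all favorites lie in a compact set $R_0\subseteq R$. Modify $\Psi$ away from $R_0$ to meet the Hessian bounds. For $0<\tau<1$, the concave function
$$v(\tau,y)=\min_{z\in R_0}\{(1-\tau)\Psi(z)-\langle y,z\rangle\}$$
solves the equation almost everywhere with the convex Hamiltonian $H(\xi)=\Psi(-\xi)$. It is therefore a viscosity solution. Its time slices are rescalings of one another, so $\nabla\varphi\in SBV_{\rm loc}$.

By the differentiation theory of measures and BV functions (Ambrosio, Fusco and Pallara 2000, Chapters 2–3), $\sigma$-almost every $y$ is a $\sigma$-Lebesgue point of $y\mapsto P(y;\cdot)\in L^1_{\rm loc}$ and falls into one of two cases. In both, $s>0$ and convergence is weak as $t\to0$.

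*Case 1: $y$ is regular and $t^{-d}\sigma(y+t\,\cdot)\to s\,dv$.* Let $z_t$ be the average of $f(y+tv_1,\dots,y+tv_n)$ over the unit ball. Then $z_t\to\nabla\varphi(y)$. Put
$$f_t(v)=t^{-1}\big(f(y+tv_1,\dots,y+tv_n)-z_t\big).$$
By Lemma 3.3 and the Poincaré inequality for BV functions, $f_t$ converges in $L^1_{\rm loc}$ to a Lipschitz map $F$ with
$$D_iF=P_i:=sP\big(y;(v_j-v_i)_{j\ne i}\big).$$

The gradient of a convex function is bounded on a ball by a constant times its $L^1$ norm on the doubled ball. Applying this in each $v_i$ in turn shows that the $f_t$ are locally uniformly essentially bounded.

Let $B=D^2\Psi(\nabla\varphi(y))$. Subtract from $\Psi(f)$ its affine approximation at $z_t$, and divide by $t^2$. The result converges in $L^1_{\rm loc}$ to $\langle F,BF\rangle/2$. Property (A.2) is linear, so it holds for $F^k$ and for $\langle F,BF\rangle$, with $v_i-v_j$ in place of $x_i-x_j$. Replacing $F(v)$ by $B^{1/2}F(B^{1/2}v)$, we may assume that $B=\mathrm{Id}$.

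For $i\ne j$, the product rule gives
$$D_iD_j\big[|F|^2/2\big]=P_iP_j+\sum_kF^kD_iD_jF^k.$$
The last products are well defined because $D_iD_jF^k$ is a derivative of a bounded function and $F$ is Lipschitz. Therefore $P_iP_j$ is symmetric and $P_iP_j(v_i-v_j)=0$ almost everywhere.

In particular, each $P_i$ commutes with the constant matrix $\sum_jP_j$. So $F$, normalized by $F(0)=0$, splits across the eigenspaces of that matrix. It vanishes on the kernel.

On an eigenspace with eigenvalue $\lambda>0$, put $G=F/\lambda$ and $Q_i=D_iG$. Then $\sum_iQ_i=\mathrm{Id}$, and homogeneity gives $G=\sum_jQ_jv_j$. Hence
$$Q_i(v_i-G)=\sum_jQ_iQ_j(v_i-v_j)=0.$$
It follows that $\langle v_i,G\rangle-|G|^2/2$ has $v_i$-gradient $G$. This function is convex in $v_i$ because $Q_i\ge0$, so $G$ is strategy-proof. Applying Lemma 3.4 to each $G$ and undoing the change of variables gives the stated form.

*Case 2: $M(y)=\nu\nu^\top$, and $t^{1-d}\sigma(y+t\,\cdot)$ tends to $s$ times area measure on $\nu^\perp$.* Since $0\le P\le M$, we have $P(y;w)=\theta(w)\nu\nu^\top$. By (A.3), $\nabla_{w_j}\theta$ is parallel to $\nu$. By dilation invariance and symmetry, $\theta$ depends only on how many of the $\langle\nu,w_j\rangle$ are positive. Write $\theta_q\ge0$ for its value when $q-1$ are positive. Then $\sum_q\theta_q=1$.

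By BV compactness and Lemma 3.3, a subsequence of $f(y+tv_1,\dots,y+tv_n)$ converges almost everywhere to
$$z+s\nu\sum_q\theta_q\mathbf 1\{\text{at least }q\text{ of the }\langle\nu,v_i\rangle\text{ are positive}\}$$
for some $z$. By Lemma 3.2(c), all values of this limit are favorites of $y$. Strict concavity of $u(y,\cdot)$ rules out three collinear favorites. So exactly one $\theta_q$ is nonzero. ∎

**Proof of Theorem 3.1.** Select the data in Lemma 3.5 measurably in $y$. Place half of each weight $\lambda_\alpha$ at $(\nu_\alpha,q_\alpha)$ and half at $(-\nu_\alpha,n+1-q_\alpha)$, and multiply by $\sigma(dy)$. This gives measures $V_q(dy,d\nu)$, one for each quota. They are mutually singular, because the $\nu_\alpha$ at each point are nonparallel. Moreover,
$$\mathcal P(dy,w)=\sum_q\int\nu\nu^\top\mathbf 1\{\text{exactly }q-1\text{ of the }\langle\nu,w_j\rangle\text{ are positive}\}\,V_q(dy,d\nu).$$

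*Step 1: votes extend along hyperplanes.* Fix $\zeta\in C_c^\infty(\Omega)$ and indices $a,b,k$. Define signed measures on the sphere by
$$\rho_q(d\nu)=\int_\Omega\nu_k(\nu_a\partial_b\zeta-\nu_b\partial_a\zeta)\,V_q(dy,d\nu).$$
For $\epsilon\in\{\pm1\}^{n-1}$ with $q-1$ positive entries, put $\rho_\epsilon=\rho_q$. Expand $\rho_\epsilon=\sum_S\hat\rho_S\prod_{j\in S}\epsilon_j$. The reflection $\nu\mapsto-\nu$ sends $\rho_\epsilon$ to $\rho_{-\epsilon}$, so $\hat\rho_S$ has parity $(-1)^{|S|}$.

The symmetry of $D_y\mathcal P$ in (A.3) says that
$$\sum_S\int\prod_{j\in S}\operatorname{sgn}\langle\nu,w_j\rangle\,d\hat\rho_S(\nu)=0\quad\text{for almost every }w.$$
The terms have different parities in the $w_j$, so each vanishes separately.

Let $\gamma$ be the standard Gaussian density. For a multi-index $\alpha$ of odd order, $\int\operatorname{sgn}\langle\nu,w\rangle\,\partial^\alpha\gamma(w)\,dw$ is a nonzero constant times $\nu^\alpha$, because the odd derivatives of the error function do not vanish at $0$.

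Hence, for $S\ne\emptyset$, the measure $\hat\rho_S$ annihilates every product of $|S|$ odd monomials. On the sphere, these products span all polynomials of parity $(-1)^{|S|}$. So $\hat\rho_S=0$, and $\rho_q$ does not depend on $q$.

Multiply by $\nu_k$, sum over $k$, and disintegrate the $V_q$ with respect to a common measure in $\nu$. For almost every $\nu$ and all $q\ne q'$, the measure $V_q^\nu-V_{q'}^\nu$ has zero derivative along $\nu^\perp$. Since $\Omega$ is convex, it is a signed mixture of area measures on hyperplane sections with normal $\nu$. By mutual singularity, its positive part is $V_q^\nu$, which is therefore such a mixture too.

We obtain a locally finite measure $\mu$ on issues with
$$D_if=\int\nu\nu^\top\,\mathbf 1\{\text{exactly }q-1\text{ others are above }h_I\}\,\operatorname{area}_{h_I}(dx_i)\,d\mu(I)\,dx_{-i}.\tag{A.6}$$
Mutual singularity also shows that no pair $(\nu,c)$ carries atoms of two different quotas.

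*Step 2: integration.* Fix a profile $x^0$. By (A.6), $f$ has the same derivative as $\int\nu(\chi_I(x)-\chi_I(x^0))\,d\mu$. By (A.1), $\Psi(f)$ has the same derivative as $\int c(\chi_I(x)-\chi_I(x^0))\,d\mu$. This proves (V) on a full-measure set of profiles.

Call $y$ *free* if $\mu\{I:y\in h_I\}=0$. Almost every type is free. The integrals are continuous at profiles of free types, so Lemma 3.2(b) extends (V) to all such profiles.

Applying (V) to common reports, with $y^0$ free, gives
$$\varphi(y)=u\big(y,f(y^0,\dots,y^0)\big)+\int|b_I(y)|\,\mathbf 1\{h_I\text{ separates }y\text{ from }y^0\}\,d\mu.\tag{A.7}$$
This holds for free $y$, and hence for all $y$ by continuity. The integrands are convex with a kink along $h_I$, so $\varphi$ is differentiable exactly at the free types. Thus free and regular mean the same thing. ∎

### A.2 Lemma 4.1 Proof

If $f$ is unanimous, then $\nabla\varphi=(\nabla\Psi)^{-1}$ is $C^1$. Every type is then regular, and $f$ is locally Lipschitz by (V) and Lemma 3.3.

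Let agent 1 be marginal on $I\in\operatorname{supp}\mu$. Perturb the profile so that the other types are regular, and so that the hyperplanes through $x_1$ other than $h_I$ have zero mass. Almost every point of $h_I$ has this property. The conclusions survive passage to the limit, since $D^2\Psi$ is constant or $f$ is continuous.

By (V), the outcome has limits $z^+$ and $z^-$ as regular reports approach $x_1$ from above and below $h_I$. With $\beta=\mu\{I,\bar I\}$,
$$z^+-z^-=\beta\nu,\qquad\Psi(z^+)-\Psi(z^-)=\beta c.$$

We claim that $b_I(\nabla\Psi(z^+))\ge0$. Suppose not. Take a regular $y$ just above $h_I$ near $x_1$, and let $z=f(y,x_{-1})$. A short segment from $y$ toward $\nabla\Psi(z)$ crosses $h_I$ inside $\Omega$. The option $z$ is optimal for every type on that segment, so agent 1's indirect utility is affine on it.

But, as in (A.7), her indirect utility is an affine function plus an integral of convex kinks, one for each issue that she can swing. These include a neighborhood of $I$, which has positive mass. This is a contradiction. In the same way, $b_I(\nabla\Psi(z^-))\le0$.

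If $\beta=0$, we conclude that $b_I(\nabla\Psi(z^+))=0$. This gives the first claim in (b). If $\beta>0$, preferences are Euclidean, and the displayed equations give $b_I(z^+)=\beta/2$.

In either case, $\langle\nu,\nabla\Psi(z^+)\rangle$ is constant as $x_2$ moves locally. Put $B=D^2\Psi(z^+)$, which is continuous in $x_2$. By the chain rule, $(D_2z^+)B\nu=0$. Formula (V) expresses $D_2z^+$ as in (A.6). Hence, locally in $x_2$,
$$\iint\langle\nu'',B\nu\rangle^2\,\mathbf 1\{\text{agent 2 can swing }I''\}\,\operatorname{area}_{h_{I''}}(dx_2)\,d\mu(I'')=0.$$
If agent 2 is marginal on $I'\in\operatorname{supp}\mu$, then $(I',x_2)$ is in the support of the measure being integrated against. This proves (a).

Suppose that two distinct members of $\mathcal H$ meet at $y\in\Omega$. They cut every neighborhood of $y$ into four parts. Whatever their quotas, we can therefore place the agents arbitrarily near $y$ with one marginal on each. So their normals are orthogonal: in the ordinary sense in the Euclidean case, and with respect to $D^2\Psi(f(y,\dots,y))$ in the unanimous case. At most $d$ members pass through $y$.

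Finally, let $f$ be unanimous. Suppose that a unit vector $e$ is perpendicular to all the normals at $y$. Since the support is closed, all members of $\mathcal H$ meeting a small ball around $y$ have $|\langle\nu,e\rangle|\le\varepsilon$. By (A.7), $\langle e,D^2\varphi\,e\rangle\le\varepsilon^2\operatorname{tr}D^2\varphi$ on that ball. This is impossible for small $\varepsilon$, because $D^2\varphi$ is continuous and positive definite.

So exactly $d$ members pass through $y$. Any limit of the $d$ members through nearby points is an orthogonal $d$-tuple in $\mathcal H$ through $y$, which gives continuity. ∎

### A.3 Theorem 4.2 Proof

*Axes.* If $\Omega=\mathbb R^d$, any two nonparallel members of $\mathcal H$ meet, so they are perpendicular. Their normals therefore belong, up to sign, to one orthonormal basis.

In case (ii), let $h_1,\dots,h_d$ be the members through $y$. A member close to $h_j$ meets each $h_k$ with $k\ne j$ inside $\Omega$, so it is parallel to $h_j$. Thus the axes are locally constant, and hence constant on $\Omega$.

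Replacing issues by their mirrors, we may assume that each asks whether $y^j>c$ for some $j$. Let $\mu_j$ be the resulting measure on thresholds $c$.

*The range in case (i).* A type is regular exactly when, for every $j$, its coordinate $y^j$ is not an atom of $\mu_j$. At such a type, (V) gives $f^j(y,\dots,y)=\pi_j(y^j)$, where $\pi_j$ is nondecreasing with derivative $\mu_j$.

Each $z\in R$ is regular and satisfies $f(z,\dots,z)=z$. So $R$ is the image of a product set under a product map. Therefore $R=\prod_jR_j$, and $\pi_j$ is the nearest-point map of $R_j$. The atoms of $\mu_j$ are the midpoints of the gaps of $R_j$. In particular, they are isolated in its support.

*Phantoms.* Take two issues in the support on the same axis, with thresholds $c<c'$ and quotas $q,q'$. If $q>q'$, there is a profile with one agent marginal on each. This contradicts Lemma 4.1(a). So quotas are nondecreasing in the threshold.

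For $k=1,\dots,n-1$, choose $a_k^j\in[-\infty,\infty]$ weakly above all thresholds with quota at most $k$, and weakly below all thresholds with larger quota. We can avoid atoms, since an atom is isolated and has only one quota. Put
$$\bar x^j=\operatorname{med}(x_1^j,\dots,x_n^j,a_1^j,\dots,a_{n-1}^j).$$
For $\mu$-almost every issue on axis $j$, exactly $n-q$ phantoms exceed $c$. Hence
$$\chi_I(x)=\mathbf 1\{\bar x^j>c\}.\tag{A.8}$$

In case (i), $\bar x$ is a regular type whenever $x$ is a regular profile. So (V) gives $f^j(x)=\pi_j(\bar x^j)$. The nondecreasing map $\pi_j$ commutes with medians, which gives the stated formula with phantoms $\pi_j(a_k^j)$; infinite phantoms are left unchanged. Lemma 3.2(b) extends the formula to every profile, because limits of favorites are favorites.

In case (ii), unanimity and (V) make $\mu_j$ Lebesgue measure on the projection of $\Omega$ onto axis $j$. Then (V) and (A.8) give $f^j(x)=\bar x^j$.

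For the converses, squared distance is additive across coordinates. In each coordinate, a lie can only move the median away from the liar's favorite. ∎

### A.4 Theorem 4.4 Proof

*Coordinates.* Fix a multiplicative system. For a full-support belief $y$, let $t^j(y)$ be the unique maximizer of the strictly concave function $\mathbb E_y\log(1+sb_j)$. Its level sets are the hyperplanes
$$h_{j,s}=\Big\{y:\mathbb E_y\frac{b_j}{1+sb_j}=0\Big\}.$$

Take any $t$ for which all factors $1+t^jb_j$ are positive. Expanding the product shows that $p(t)$ is a belief, and that $p(t)$ and the vectors $b_j/(1+t^jb_j)$ form another multiplicative system. These $d$ vectors are orthogonal under $p(t)$, hence independent. So $p(t)$ is the only belief that gives them all mean zero. Thus $t(\cdot)$ and $p(\cdot)$ are inverse maps.

The rebased system has the same level hyperplanes as the original. Consequently, the whole family is determined by its $d$ members through any one point.

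Since
$$\mathbb E_y\log p(t)=\mathbb E_y\log p^0+\sum_j\mathbb E_y\log(1+t^jb_j),$$
preferences are additive and single-peaked in these coordinates. This proves sufficiency.

*Necessity.* Identify each affine function $b_I$ with its vector of values at the vertices of the simplex. The form $D^2\Psi$ becomes covariance under the forecast. Evaluating (V) at the vertices, for common reports $p$ and $y$, gives
$$\log p-\log y=\int b_I\big(\mathbf 1\{\mathbb E_pb_I>0\}-\mathbf 1\{\mathbb E_yb_I>0\}\big)\,d\mu.\tag{A.9}$$

Fix $y$. By Lemma 4.1(b), the members $h_1,\dots,h_d$ of $\mathcal H$ through $y$ are given by vectors $b_j$ that have mean zero and are orthogonal under $y$. Define $t^j$ and $h_{j,s}$ from these vectors as above.

The line $s\mapsto y(1+sb_j)$ crosses $h_j$ and lies in every other $h_k$. A member of $\mathcal H$ close to $h_j$ meets this line at some $y'=y(1+sb_j)$. By Lemma 4.1(b), its vector has mean zero under $y'$ and is orthogonal under $y'$ to every $b_k$ with $k\ne j$. These conditions determine the vector up to scale, and $b_j/(1+sb_j)$ satisfies them. So every member of $\mathcal H$ passing near $y$ is some $h_{j,s}$ with $s$ small.

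The hyperplane $h_{j,s}$ separates $p$ from $y$ exactly when $s$ lies between $0$ and $t^j(p)$. For $p$ near $y$, (A.9) therefore reads
$$\log p-\log y=\sum_j\Gamma_j(t^j(p))$$
for some functions $\Gamma_j$ with $\Gamma_j(0)=0$. Taking $p=y(1+sb_j)$ shows that $\Gamma_j(s)=\log(1+sb_j)$. Hence $p=y\prod_j(1+t^j(p)b_j)$ near $y$.

The map $p\mapsto t(p)$ has invertible derivative at $y$. So the polynomial $\mathbb E_y\prod_j(1+t^jb_j)$ equals $1$ on an open set. Its nonconstant coefficients vanish, which says that $(y,b_1,\dots,b_d)$ is a multiplicative system.

The systems obtained at $y$ and at a nearby point share the $d$ hyperplanes through the latter. So they have the same level hyperplanes. By connectedness, a single system contains all of $\mathcal H$ among its level hyperplanes.

Two agents cannot be marginal on different levels of one coordinate, since by Lemma 4.1(b) the forecast would lie on both. So quotas are nondecreasing along each coordinate, and the phantom construction of Appendix A.3 applies. Let $\bar t$ be the vector of phantom medians. By (A.8), the profile $x$ and the common report $p(\bar t)$ produce the same votes for $\mu$-almost every issue. Formula (V) and unanimity now give $f(x)=p(\bar t)$. ∎

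### A.5 Corollary 4.5 Proof

The rule determines $P$. The jumps of $P(y;\cdot)$ determine the normals in Lemma 3.5, and hence $\mathcal H$. So, for a neutral rule, relabeling the states permutes the members of $\mathcal H$ through the uniform belief. Under either score, these correspond to $m-1$ perpendicular lines in $\{b\in\mathbb R^m:\sum_kb_k=0\}$.

If $m=3$, a 3-cycle must fix each of the two lines. This is impossible, since it acts as a rotation by $120^\circ$.

If $m\ge5$, the alternating group has no nontrivial action on $m-1$ objects and no nontrivial sign character. It would therefore fix every zero-sum vector, which is false.

If $m=4$, the Klein four-group acts trivially on any three objects permuted by the symmetric group. So the lines are its eigenlines, spanned by
$$b_1=(1,1,-1,-1),\qquad b_2=(1,-1,1,-1),\qquad b_3=(1,-1,-1,1).$$
Their product is the constant $1$, so they do not form a multiplicative system. This excludes the logarithmic score.

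For the quadratic score with $m=4$, use the coordinates $s^j=\mathbb E_yb_j$ and put all phantoms at $0$. Relabelings act by signed permutations of the coordinates, so this rule is neutral. It remains to check that it returns a belief. By neutrality, it suffices to check that the first state's probability, $(1+s^1+s^2+s^3)/4$, is positive.

Whenever an outcome coordinate is negative, every report is weakly below it in that coordinate. If at most one coordinate is negative, the sum therefore exceeds $-1$. Otherwise, choose two negative coordinates and a report weakly below the outcome in the third. That report is weakly below the outcome in all three, so the sum again exceeds $-1$.

For $m=2$, the median with all phantoms at the uniform belief works under both scores. ∎
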